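\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Pp}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Atiyah's nilpotency criterion in three degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cantarero, Scherer and Viruel proved that a $p$-local finite group is nilpotent if its mod $p$ cohomology agrees with that of its Sylow subgroup $S$ in all large degrees. We show that any three consecutive degrees from $4|S|/p^2$ on suffice, as does any set of degrees of upper density greater than $1/2$. The numbers three and $1/2$ are optimal at every prime. For odd $p$ we determine exactly when agreement holds in a single degree $n\geq 2|S|/p^2-1$.
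\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is how much cohomology is needed to recognize $p$-nilpotency. A finite group is $p$-nilpotent when it has a normal complement to a Sylow $p$-subgroup $S$. The corresponding notion for a $p$-local finite group $(S,\Ff,\Ll)$ is that $\Ff=\Ff_S(S)$, in which case both $(S,\Ff,\Ll)$ and $\Ff$ are called nilpotent. Write $Bi\colon BS\to|\Ll|$ for the canonical map and put
\[
D(\Ff)=\{n\geq1\mid Bi^*\colon H^n(|\Ll|;\F_p)\to H^n(BS;\F_p)\text{ is an isomorphism}\}.
\]

The classical criteria concern the two ends of this set. Nilpotency follows if $D(\Ff)$ contains $1$ (Tate \cite{Ta}), if it contains $2$ (Stammbach \cite{St}), or if it contains all large integers (Atiyah, see \cite{Qu}). These results were extended from groups to $p$-local finite groups by Cantarero, Scherer and Viruel \cite[Theorems 3.2 and 6.1]{CSV}, along with Quillen's $F$-isomorphism criterion at odd primes.

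Later work went in other directions. Benson, Grodal and Henke \cite{BGH} strengthened Mislin's theorem \cite{Mi}: a subgroup of index prime to $p$ controls fusion if restriction is an isomorphism in all large degrees or, for odd $p$, an $F$-isomorphism. Henke and Liao \cite{HL} refined the underlying group theory using the hyperfocal subgroup, and D\'\i az, Espinosa and Viruel \cite{DEV} gave a criterion with twisted coefficients. The action of $p'$-automorphisms on the whole of $H^*(S;\F_p)$ had been studied by Kuhn \cite{Ku}. We know of no earlier criterion with trivial coefficients that uses a bounded number of degrees greater than two.

We prove in Theorem~\ref{main} that $\Ff$ is nilpotent as soon as $D(\Ff)$ contains \emph{three consecutive integers} $n,n+1,n+2$ with $n\geq4|S|/p^2$, or has \emph{upper density greater than $1/2$}. At no prime is it enough to have two consecutive degrees, or density $1/2$.

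For odd $p$, Theorem~\ref{odd} settles the case of \emph{one degree}. If $\Ff$ is not nilpotent and $D(\Ff)$ contains an integer $n\geq 2|S|/p^2-1$, then $S$ is abelian of rank at most two, fusion is given by power maps, and the possible $n$ are listed. For every odd $p$, a group of order $p^3$ shows that this bound cannot be lowered by one. At the prime $2$ we do not obtain such a classification for one degree; see Remark~\ref{open}.

\medskip

Section 1 collects formal properties of $D(\Ff)$. In Section 2 we show that one large degree determines the fusion of elementary abelian subgroups up to scalars, and Section 3 deduces the classification at odd primes. The prime $2$ occupies Sections 4 and 5, which treat the structure and the cohomology of minimal examples. The criteria valid at all primes are assembled in Section 6.

\section{Stable elements and degrees of agreement}

We refer to \cite{BLO,AKO} for fusion systems and to \cite{Go} for coprime action. All fusion systems are saturated, and each has a centric linking system \cite{Ch}. Cohomology has coefficients in $\F_p$ unless we say otherwise, and $\Z_p$ denotes the $p$-adic integers. For a $p$-group $P$, let $I^*(P)\subseteq H^*(P)$ be the subring of reductions of integral classes.

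The map $Bi^*$ identifies $H^*(|\Ll|)$ with the ring $H^*(\Ff)\subseteq H^*(S)$ of stable elements. There is an $(S,S)$-biset $\Omega$ with $|\Omega|/|S|\equiv1\pmod p$, whose orbits have the form $S\times_{(P,\varphi)}S$ with $\varphi\in\Hom_\Ff(P,S)$, and which induces an $H^*(\Ff)$-linear projection $[\Omega]$ of $H^*(S)$ onto $H^*(\Ff)$ \cite[Proposition 5.5 and Theorem 5.8]{BLO}. Moreover $Bi^*$ is also injective with coefficients in $\Z_p$ \cite[Remark 2.6]{CSV}.

\begin{lemma}\label{coeff}
An integer $n\geq1$ lies in $D(\Ff)$ if and only if $Bi^*$ is an isomorphism with coefficients in $\Z_p$ in degrees $n$ and $n+1$.
\end{lemma}

\begin{proof}
The cokernel of $Bi^*$ in degree $n$ with coefficients in $R=\F_p$ or $\Z_p$ is the finite $p$-group $C^n(R)=H^{n+1}(|\Ll|,BS;R)$. The claim follows from the exact sequence
\[
0\to C^n(\Z_p)/p\to C^n(\F_p)\to C^{n+1}(\Z_p)[p]\to0.\qedhere
\]
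\end{proof}

The next lemma is well known. Its second part goes back to Duflot \cite{Du}, and the proof is that of Broto and Henn \cite{BH}. It is valid over any field of characteristic $p$.

\begin{lemma}\label{central}
Let $Z$ be a central elementary abelian subgroup of a $p$-group $P$.
\begin{itemize}
\item[(a)] If $K\leq P$ does not contain $Z$, then $\tr_K^P=0$ on $H^*(K)$.
\item[(b)] A homogeneous class $\theta\in H^*(P)$ whose restriction to $Z$ is a non-zero-divisor is itself a non-zero-divisor.
\end{itemize}
\end{lemma}

\begin{proof}
For $z\in Z\setminus K$, restriction from $K\times\langle z\rangle$ to $K$ is onto, so the transfer in the other direction is zero. This gives (a). For (b), multiplication induces an injective ring map $H^*(P)\to H^*(Z)\otimes H^*(P)$. Order terms by their degree in the second factor. The lowest term of the image of $\theta$ is $\theta|_Z\otimes1$, which is a non-zero-divisor.
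\end{proof}

\begin{lemma}\label{project}
If $V\leq S$ is elementary abelian and $\Hom_\Ff(V,S)=\Hom_S(V,S)$, then $([\Omega]\theta)|_V=\theta|_V$ for all $\theta\in H^*(S)$.
\end{lemma}

\begin{proof}
An orbit $V\times_{(K,\varphi)}S$ of $\Omega$ contributes $\tr_K^V\varphi^*\theta$ to the left side. This is zero if $K<V$, and is $\theta|_V$ if $K=V$. The number of orbits with $K=V$ is congruent to $|\Omega|/|S|$ modulo $p$.
\end{proof}

\begin{lemma}\label{reduce}
\begin{itemize}
\item[(a)] If $\mathcal E\subseteq\Ff$ is a subsystem over $S$, then $D(\Ff)\subseteq D(\mathcal E)$.
\item[(b)] If $\Ff$ is not nilpotent and $H^1(\Ff)\neq0$, then $D(\Ff)\subseteq D(\Ff_0)$ for a non-nilpotent subsystem $\Ff_0$ over a subgroup of index $p$.
\item[(c)] Suppose that $H^d(\Ff)$ contains a non-zero-divisor of $H^*(S)$. If $n\geq1$ and $n+d\in D(\Ff)$, then $n\in D(\Ff)$.
\end{itemize}
\end{lemma}

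\begin{proof}
Part (a) holds because $H^*(\Ff)\subseteq H^*(\mathcal E)$.

For (b), the kernel $S_0$ of a nonzero element of $H^1(\Ff)$ contains the focal subgroup. By \cite[Theorems 4.3 and 4.4]{BCGLO} there is a $p$-local subgroup $(S_0,\Ff_0,\Ll_0)$ of index $p$. It contains all $\Ff$-automorphisms of order prime to $p$ of subgroups of $S_0$, and up to homotopy $(|\Ll_0|,BS_0)$ is a regular $p$-fold cover of $(|\Ll|,BS)$. The module $\F_p[S/S_0]$ has a filtration with trivial quotients, so the vanishing of $H^{n+1}(|\Ll|,BS)$ implies that of $H^{n+1}(|\Ll_0|,BS_0)$. Thus $D(\Ff)\subseteq D(\Ff_0)$. By the Frobenius criterion \cite[Theorem 4.8]{CSV}, some $\aut_\Ff(P)$ has an element $\alpha\neq1$ of order prime to $p$. It acts nontrivially on $[P,\alpha]\leq S_0$, so $\Ff_0$ is not nilpotent.

For (c), let $\theta$ be the given class and $u\in H^n(S)$. Then $\theta(u-[\Omega]u)=\theta u-[\Omega](\theta u)=0$, so $u$ is stable.
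\end{proof}

\section{Fusion of elementary abelian subgroups}

Quillen \cite{Qu} recovers the fusion of elementary abelian subgroups by applying Galois theory to the cohomology ring. We need a version that stays in one degree. It comes from transfers and a form of Dedekind's lemma on the independence of automorphisms.

Assume $S\neq1$, and let $E$ be a maximal elementary abelian subgroup of $S$. Put $C=C_S(E)$ and $N=N_S(E)$. Every element of order $p$ in $C$ lies in $E$. Choose a maximal abelian subgroup $B$ of $C$, so that $E\leq B$, and put
\[
q=|C:B|,\qquad w=|N:C|.
\]

\begin{lemma}\label{dedekind}
Let $\gamma_1,\dots,\gamma_t\in\aut(C)$ have distinct images in $PGL(E)$, let $u_1,\dots,u_t\in H^*(C)$ be not all zero, and let $m\geq t-1$. Then $\sum_i u_i\,\gamma_i^*\theta\neq0$ for some $\theta\in I^{2qm}(C)$.
\end{lemma}

\begin{proof}
Extend a linear character $\chi$ of $E$ to $B$, induce to $C$, and take the top Chern class. This gives an element of $I^{2q}(C)$ restricting to $c_1(\chi)^q$. The classes $c_1(\chi)^q$ form a $GL(E)$-module $Y$ dual to $E$. They generate a polynomial subalgebra of $H^*(E)$ whose nonzero elements are non-zero-divisors. For $t=1$ the lemma now follows from Lemma~\ref{central}(b).

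Let $t\geq2$. The sum is linear in $\theta$, so we may extend scalars to $\overline\F_p$. Choose $a,b\in I^{2q}(C)$ restricting to independent elements $a_0,b_0\in Y$ such that the $\gamma_i^*a_0$ are pairwise non-proportional. By unique factorization,
\[
\gamma_i^*a_0\cdot\gamma_j^*b_0-\gamma_j^*a_0\cdot\gamma_i^*b_0\neq0\qquad(i\neq j).
\]
Put $\theta_s=a^sb^{m-s}$ for $0\leq s<t$. The matrix $(\gamma_i^*\theta_s)$ has determinant
\[
\pm\prod_i(\gamma_i^*b)^{m-t+1}\prod_{i<j}(\gamma_i^*a\cdot\gamma_j^*b-\gamma_j^*a\cdot\gamma_i^*b),
\]
which is a non-zero-divisor by Lemma~\ref{central}(b). By Cramer's rule, one of the $\theta_s$ has the required property.
\end{proof}

Call a homomorphism from an elementary abelian subgroup $V$ to $S$ \emph{scalar} if it has the form $v\mapsto gv^\lambda g^{-1}$ with $g\in S$ and $\lambda\in\F_p^\times$. If $V\neq1$, then $\lambda$ is uniquely determined, because an element of order $p$ is not $S$-conjugate to another of its powers. We call $\lambda$ the \emph{multiplier}.

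\begin{proposition}\label{transfer}
If $I^{2k}(S)\subseteq H^{2k}(\Ff)$ for some $k\geq q(2w-1)$, then $\varphi|_E$ is scalar for every $\varphi\in\Hom_\Ff(C,S)$.
\end{proposition}

\begin{proof}
First, $I^{2j}(C)\neq0$ for all $j\geq0$. This is a special case of \cite[Theorem 1]{CM}, and we recall the rank count behind it. Specialize a minimal free $\Z_pC$-resolution of $\Z_p$ at the trivial character and at a nontrivial linear character. Over a field of characteristic zero the two complexes have terms of the same dimensions, and their only homology is $H_0$ of the first. For $j\geq1$, the differential leaving degree $2j$ therefore has rank one greater in the first complex than in the second. So it is nonzero, and it is divisible by $p$ by minimality. Hence $H^{2j}(C;\Z_p)\neq0$.

Write $k=j+qm$ with $m=2w-1$, and choose $0\neq u\in I^{2j}(C)$. For every $\theta\in I^{2qm}(C)$, the class $v=\tr_C^S(u\theta)$ lies in $I^{2k}(S)$, so $\varphi^*v=v|_C$.

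Compute $v|_{\varphi(C)}$ by the double coset formula. By Lemma~\ref{central}(a), the term indexed by $g\in S$ vanishes unless $\varphi(E)\leq gCg^{-1}$, that is, unless $\varphi(E)=gEg^{-1}$. Applied to the inclusion in place of $\varphi$, this gives
\[
v|_C=\sum_{g\in N/C}c_g^*u\cdot c_g^*\theta.
\]
The $p$-group $N/C$ embeds in $PGL(E)$, so this sum is nonzero for some $\theta$ by Lemma~\ref{dedekind}. For that $\theta$ we have $\varphi^*v\neq0$, so $\varphi(E)$ is $S$-conjugate to $E$.

After composing with a conjugation we may assume $\varphi(E)=E$, and then $\varphi\in\aut(C)$. For all $\theta$,
\[
\sum_{g\in N/C}c_g^*u\cdot c_g^*\theta-\sum_{g\in N/C}(c_g\varphi)^*u\cdot(c_g\varphi)^*\theta=0.
\]
By Lemma~\ref{dedekind}, two of these $2w$ automorphisms have the same image in $PGL(E)$. Hence $\varphi|_E$ is scalar.
\end{proof}

\begin{proposition}\label{scalar}
Let $k$ be a positive integer, with $k\geq|S|/p^2$ if $p$ is odd and $k\geq|S|/2$ if $p=2$. If $Bi^*$ is an isomorphism on $H^{2k}(-;\Z_p)$, then every morphism of $\Ff$ defined on an elementary abelian subgroup is scalar.
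\end{proposition}

\begin{proof}
The hypothesis gives $I^{2k}(S)\subseteq H^{2k}(\Ff)$. We first show that the conclusion of Proposition~\ref{transfer} holds for every $E$.

If $S$ is abelian, then $q=w=1$. Otherwise $|B|\geq p^2$, since $B$ is maximal abelian in $S$. As $q(2w-1)<2|N:B|$, Proposition~\ref{transfer} applies unless $p$ is odd, $N=S$ and $|B|=p^2$. In that case $S$ has more than one subgroup of order $p$, so $E$ is not cyclic. Thus $E=B=C$ and $|S|=p^3$.

We treat this case directly. Let $y'$ be the Bockstein of a homomorphism $S\to\F_p$ with kernel $E$. The stable class $y'^k$ vanishes on $E$, hence on $\varphi(E)$, so $\varphi(E)=E$. Choose a basis $y,t$ of $I^2(E)$ in which $y$ is the Bockstein of a homomorphism with kernel $Z(S)$. Both $y$ and $\nu=t^p-ty^{p-1}$ are restrictions of elements of $I^*(S)$, the latter of the top Chern class of an induced representation. So $\varphi$ fixes $y^k$ and $y^{k-p}\nu$. The first condition gives $\varphi^*y=\lambda y$ with $\lambda^k=1$. If $\varphi^*t=\mu t+by$, then $\varphi^*\nu=\mu\nu$, and the second condition gives $\mu=\lambda$. Thus $\varphi\in\lambda\aut_S(E)$, as required.

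Now let $\varphi\colon V\to S$ be a morphism of $\Ff$ with $V$ elementary abelian. If $\varphi(V)$ is fully centralized, then $\varphi$ extends to $C_S(V)$. This group contains $C_S(E)$ for any maximal $E\geq V$, so $\varphi$ is scalar. In general, choose an isomorphism $\psi$ in $\Ff$ from $\varphi(V)$ to a fully centralized subgroup. Then $\psi$ and $\psi\varphi$ are scalar, and hence so is $\varphi$.
\end{proof}

\section{A single degree at odd primes}

In this section $p$ is odd. For $e$ dividing $p-1$, let $\mu_e\leq\Z_p^\times$ be the group of $e$th roots of unity. It acts on every abelian $p$-group by power maps. These actions turn out to be the only source of nontrivial multipliers.

\begin{proposition}\label{power}
Suppose that $\Ff$ is not nilpotent and that all its morphisms defined on elementary abelian subgroups are scalar. Then $S$ is abelian and $\Ff=\Ff_S(S\rtimes\mu_e)$ for some $e>1$.
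\end{proposition}

\begin{proof}
If $S$ controls the fusion of its subgroups of order $p$, then $\Ff$ is nilpotent \cite[Theorem 7.4]{CSV}. So some multiplier $\lambda\neq1$ occurs, and the $\lambda$th power map belongs to $\aut_\Ff(V)$ for some elementary abelian $V\neq1$. We may take $V$ fully centralized.

Put $Z=\Omega_1(Z(S))$. The power map extends in $\Ff$ to $VZ$, with the same multiplier, and so it acts as $\lambda$ on $Z$. This automorphism of $Z$ extends to some $\alpha\in\aut_\Ff(S)$, which we may take of order prime to $p$. Every maximal elementary abelian subgroup contains $Z$, so $\alpha$ has multiplier $\lambda$ on all nontrivial elementary abelian subgroups. In particular $\alpha$ fixes no element of order $p$. Therefore $C_S(\alpha)=1$ and $S=[S,\alpha]$.

Regard $\lambda$ as an element of $\mu_{p-1}$, and let $B$ be maximal among the $\alpha$-invariant abelian normal subgroups of $S$. The automorphism $\alpha\lambda^{-1}$ of $B$ has order prime to $p$ and acts on $\Omega_1(B)$ as an element of $S$. It is thus trivial on $\Omega_1(B)$, and hence on $B$. So $\alpha|_B$ is central in $\aut(B)$, and $S=[S,\alpha]$ centralizes $B$.

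Suppose $B<S$, and let $Y/B$ be a minimal nontrivial $\alpha$-invariant subgroup of $Z(S/B)$. It is elementary abelian. So $[Y,Y]$ is central of exponent at most $p$, and $y\mapsto y^p$ is a homomorphism $Y\to B$. If some $t\in Y\setminus B$ has order $p$, then $\alpha(t)\in t^\lambda B$. If there is no such $t$, then $\alpha(y)\in y^\lambda B$ for all $y\in Y$, since $(y^{-\lambda}\alpha(y))^p=1$. In both cases minimality gives $|Y:B|=p$. Then $Y$ is abelian, contrary to the choice of $B$.

Thus $S$ is abelian, and $\Ff$ is generated by the $p'$-group $\aut_\Ff(S)$. This group acts by scalars on $\Omega_1(S)$, so by the argument used for $B$ it equals some $\mu_e$.
\end{proof}

\begin{theorem}\label{odd}
Let $(S,\Ff,\Ll)$ be a non-nilpotent $p$-local finite group with $p$ odd, and let $k\geq|S|/p^2$ be an integer. The following are equivalent:
\begin{itemize}
\item[(1)] $2k-1\in D(\Ff)$.
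\item[(2)] $Bi^*\colon H^{2k}(|\Ll|;\Z_p)\to H^{2k}(BS;\Z_p)$ is an isomorphism.
\item[(3)] $S$ is abelian of rank at most two, and $\Ff=\Ff_S(S\rtimes\mu_e)$ for a common divisor $e>1$ of $k$ and $p-1$.
\end{itemize}
Moreover, $2k\in D(\Ff)$ if and only if {\rm(3)} holds and $S$ is cyclic.
\end{theorem}

\begin{proof}
By Lemma~\ref{coeff}, condition (2) follows from (1), and also from $2k\in D(\Ff)$.

Assume (2). By Propositions~\ref{scalar} and~\ref{power}, $S$ is abelian and $\Ff=\Ff_S(S\rtimes\mu_e)$ with $e>1$. The group $\mu_e$ acts trivially on $H^{2k}(P;\Z)$ for each direct factor $P$ of $S$. Say that a class has weight $j$ if each $\lambda\in\mu_e$ multiplies it by $\lambda^j$. For cyclic $P$, the group $H^{2j}(P;\Z)$ has weight $j$. Hence $e$ divides $k$, and $k\geq2$. For a product of two cyclic groups, the K\"unneth term $\tor(H^2,H^{2k-2})$ gives a nonzero integral class of degree $2k-1$ and weight $k$. A third cyclic factor would give, through $\tor(H^2,H^{2k-1})$, a nonzero class of degree $2k$ and weight $k+1$. This is impossible, so (3) holds.

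Assume (3). Then $H^*(S)=\Lambda\otimes\Sym$, with one exterior and one polynomial generator for each cyclic factor, all of weight one. So $H^{2k-1}(S)=\Lambda^1\otimes\Sym^{k-1}$ has weight $k$, which gives (1). Finally $H^{2k}(S)=\Sym^k\oplus(\Lambda^2\otimes\Sym^{k-1})$. The summands have weights $k$ and $k+1$, and the second vanishes exactly when $S$ is cyclic.
\end{proof}

\begin{example}\label{holomorph}
The theorem fails if $k=|S|/p^2-1$ is allowed. Let $\Ff$ be the fusion system of $\Z/p^2\rtimes(\Z/p^2)^\times$, so that $S=\Z/p^2\rtimes\Z/p$ is nonabelian of order $p^3$. In the integral spectral sequence of this extension the odd rows vanish, and $\mu_{p-1}$ acts with weight $j$ on
\[
E_2^{i,2j}=H^i(\Z/p;H^{2j}(\Z/p^2;\Z)).
\]
A generator of $\Z/p$ acts on the coefficients $\Z/p^2$ as $1+jp$. Hence $E_2^{i,2j}=0$ for $i>0$ and $0<j<p$. Only the weights $0$ and $p-1$ can occur in total degrees $2p-2$ and $2p-1$, so $2(p-1)\in D(\Ff)$.
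\end{example}

\section{Minimal fusion systems at the prime 2}

For $p=2$ a scalar morphism is a conjugation. The conclusion of Proposition~\ref{scalar} no longer implies nilpotency, as $Q_8\rtimes C_3$ shows. In view of Lemma~\ref{reduce}, we study a non-nilpotent fusion system $\Ff$ over a $2$-group $S$ such that:
\begin{itemize}
\item[(M1)] $H^1(\Ff)=0$;
\item[(M2)] every proper subsystem over $S$ is nilpotent;
\item[(M3)] $\Hom_\Ff(V,S)=\Hom_S(V,S)$ for all elementary abelian $V\leq S$.
\end{itemize}
These hypotheses hold throughout the section. Condition (M2) is sparseness in the sense of Glesser \cite{Gl}. We begin by showing that all involutions are central. Finite groups with this property were studied by Griess \cite{Gr}, but we do not use his results.

\begin{lemma}\label{involutions}
The subgroup $Z=\Omega_1(S)$ is central in $\Ff$. There is an abelian subgroup $B\geq Z$ of exponent at most $4$ such that $[B,S]\leq Z$ and $B$ contains every element of $\Phi(S)$ of order at most $4$.
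\end{lemma}

\begin{proof}
Let $B$ be maximal among the abelian normal subgroups of $S$ of exponent at most $4$. By Alperin's theorem \cite{Al}, $B$ contains all elements of $C_S(B)$ of order at most $4$.

For the moment put $Z=\Omega_1(B)$. This abelian subgroup is strongly closed by (M3), hence normal in $\Ff$ \cite[Corollary I.4.7]{AKO}, and $\aut_\Ff(Z)=\aut_S(Z)$. So $\Ff$-conjugate elements of $S$ have conjugate images in $\aut_S(Z)$. Every homomorphism $\aut_S(Z)\to\F_2$ thus gives a stable class. By (M1), $\aut_S(Z)=1$, and $Z$ is central in $\Ff$.

For $b\in B$ and $g\in S$ we have $(b^g)^2=b^2$, so $[b,g]\in Z$. Hence $S/C_S(B)$ embeds in $\Hom(B/Z,Z)$, and $\Phi(S)\leq C_S(B)$. An involution $t\notin Z$ would therefore lie outside $\Phi(S)$, and some class in $H^1(S)$ would be nonzero on $t$. Lemma~\ref{project} would then contradict (M1). So $Z=\Omega_1(S)$.
\end{proof}

Bars denote images in $\bar S=S/Z$, and tildes denote lifts to $S$. For $u\in\bar S$ with $u^2=1$, put $\sigma(u)=\tilde u^2\in Z$. The map $\sigma$ is invariant under fusion, and $\sigma(u)=1$ only for $u=1$. For commuting $u,v$ of order at most two,
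\[
\sigma(uv)=\sigma(u)\sigma(v)[\tilde u,\tilde v].
\]
In particular $\sigma$ is injective on $\bar B$. The subgroup $\bar B$ is central in $\bar S$ and contains all involutions of $[\bar S,\bar S]$.

We use a theorem of Thompson \cite[(24.7)]{As}: if a $p'$-group $A$ acts on a nontrivial $p$-group $P=[P,A]$ and centralizes every characteristic abelian subgroup, then $P$ is special and $Z(P)=C_P(A)$. An $\Ff$-automorphism of odd order fixes all involutions, so it centralizes every abelian subgroup that it normalizes. Hence, for $1\neq\alpha\in\aut_\Ff(R)$ of odd order and $P=[R,\alpha]$,
\begin{equation}\label{thompson}
[P,P]=\Phi(P)=C_P(\alpha)=P\cap Z.
\end{equation}

\begin{lemma}\label{essential}
Each $\Ff$-essential subgroup $R<S$ determines an element $z\in Z$ and a four-group $X\leq\bar R$ with the following properties.
\begin{itemize}
\item[(a)] $\bar R=X\times\bar C$, where $C$ centralizes the preimage of $X$.
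\item[(b)] The involutions $u\in\bar R$ with $\sigma(u)=z$ are those of $X$.
\item[(c)] One of them lies in $\bar B$, and the other two have centralizer $\bar R$ in $\bar S$.
\item[(d)] $O^{2'}(\aut_\Ff(R))$ is generated by $\aut_S(R)$ and automorphisms that are trivial on $\bar R/X$.
\end{itemize}
\end{lemma}

\begin{proof}
As $R$ is centric, it contains $Z$. Put $N=N_S(R)$, $\Gamma=\Out_\Ff(R)$ and $U=\Omega_1(Z(\bar R))$. The group $\Gamma$ has a strongly embedded subgroup, so $O_2(\Gamma)=1$ and all its involutions are conjugate \cite[Theorem 9.2.1]{Go}. We identify $V=N/R$ with a Sylow $2$-subgroup of $\Gamma$.

\emph{Step 1: $\Gamma$ acts faithfully on $U$.}
Let $\alpha$ and $P$ be as in \eqref{thompson}. Then $\bar P$ is elementary abelian and normal in $\bar R$, and $C_{\bar P}(\alpha)=1$. The $\alpha$-invariant subgroup $[\bar P,\bar R]$ lies in $\bar B$, where $\sigma$ is injective. It is therefore centralized by $\alpha$, and hence trivial. So $\bar P\leq U$. The kernel of the action of $\Gamma$ on $U$ is thus a normal $2$-subgroup, and is trivial.

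It follows that $C_{\bar N}(U)=\bar R$. Since normalizers grow in $2$-groups, $C_{\bar S}(U)=\bar R$. In particular $\bar B\leq U$.

\emph{Step 2: $|V|=2$.}
We have $[U,V]\leq\bar B$, so $[U,V,V]=1$ and $V$ is elementary abelian. Let $\beta\in N_\Gamma(V)$ have odd order. It centralizes $[U,V]$, again by the injectivity of $\sigma$. The commutator pairing $U\times U\to Z$ is $\beta$-invariant, so it is trivial on $[U,\beta]\times C_U(\beta)$. For $u\in[U,\beta]$ and $s\in V$ this gives
\[
\sigma(u)=\sigma(u^s)=\sigma(u)\,\sigma([u,s]),
\]
whence $[u,s]=1$. Thus $V$ centralizes $[U,\beta]$ and normalizes $C_U(\beta)$, so it commutes with $\beta$. Hence $N_\Gamma(V)=C_\Gamma(V)$. By Burnside's fusion lemma, distinct elements of $V$ are not conjugate in $\Gamma$. Therefore $V=\langle s\rangle$ has order two.

\emph{Step 3: $|[U,s]|=2$.}
If $N=S$, then $\Ff=N_\Ff(R)$ by (M2), and the map $S\to S/R$ contradicts (M1). So we can choose $g\in N_S(N)\setminus N$. Suppose $U^g\leq\bar R$. Then $U^g$ commutes with $U$, so each $[u,g]$ with $u\in U$ has order at most two and lies in $\bar B\leq U$. Then $g$ normalizes $U$, and hence $R$, which is false. So an element of $U^g$ represents $s$. It centralizes $U\cap\bar R^g$, which has index at most two in $U$. Thus $[U,s]=\langle c\rangle$ for an involution $c\in\bar B$. Put $z=\sigma(c)$.

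\emph{Step 4.}
Let $s'\neq s$ be an involution of $\Gamma$. Then $\beta=ss'$ has odd order, and $X=[U,\beta]$ is a nontrivial subgroup of $[U,s][U,s']$. So $X$ is a four-group containing $c$, and $\beta$ permutes its involutions transitively. Lift $\beta$ to $\alpha\in\aut_\Ff(R)$ of odd order, and put $C=C_R(\alpha)$. By Step 1, $[\bar R,\alpha]=X$, so $\bar R=X\times\bar C$. Commutation with an element of $C$ is an $\alpha$-invariant homomorphism $X\to Z$, hence trivial. This proves (a).

By (a), $\sigma(xy)=\sigma(x)\sigma(y)$ for $x\in X$ and $y\in\bar C$ with $y^2=1$. Suppose this value is $z$. If $x\neq1$, then $\sigma(y)=1$ and $y=1$. If $x=1$, then $\sigma(cy)=1$, which is impossible. This proves (b), and shows that $X$ does not depend on $s'$.

As $s$ inverts $\beta$, it acts nontrivially on $X$. So $C_{\bar N}(X)=\bar R$, hence $C_{\bar S}(X)=\bar R$, and (c) follows. Finally $O^{2'}(\Gamma)$ is generated by $s$ and the elements $ss'$, which gives (d).
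\end{proof}

\begin{proposition}\label{structure}
Under {\rm(M1)--(M3)}, one of the following holds.
\begin{itemize}
\item[(1)] $S$ has a generalized quaternion direct factor, possibly $Q_8$.
\item[(2)] $\Ff=\Ff_S(S\rtimes A)$ with $A$ of odd prime order, and $Z=\Phi(S)=C_S(A)$ is central and elementary abelian of rank at least two.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $\aut_\Ff(S)$ has a subgroup $A$ of odd prime order. Then $\Ff=\Ff_S(S\rtimes A)$ by (M2), and $S=[S,A]$ by (M1). By \eqref{thompson} we are in case (2) unless $|Z|=2$. In that event $S$ is nonabelian with a unique involution, and (1) holds.

Now let $\aut_\Ff(S)=\Inn(S)$. Let $\Delta$ be the set of noncentral involutions of $\bar S$ that lie in one of the groups $X$ of Lemma~\ref{essential}. It is closed under conjugation. By the fusion theorem \cite[Theorem I.3.5]{AKO}, the Frattini argument and the extension axiom, $\Ff$ is generated by $\Inn(S)$ and the groups $O^{2'}(\aut_\Ff(R))$ with $R$ essential. So $\Delta$ is nonempty, and by (d) every homomorphism $\bar S\to\F_2$ vanishing on $\Delta$ is stable. Hence $\bar S=\langle\Delta\rangle$ by (M1).

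For $u\in\Delta$ write $C_{\bar S}(u)=X_u\times\bar C_u$ and $X_u\cap\bar B=\langle c_u\rangle$. The element $c_u$ depends only on $\sigma(u)$, and $[\tilde u,\tilde c_u]=\sigma(u)$.

Suppose that $u,v\in\Delta$ do not commute, and let $c$ be the involution of $\langle uv\rangle$. Then $uc$ is a conjugate of $u$ that commutes with $u$. By (b) and (c), $c=c_u$. By symmetry $c=c_v$, so $\sigma(u)=\sigma(v)$. If instead $u\neq v$ commute and $\sigma(u)=\sigma(v)$, then $uv=c_u$ by (b). We obtain two rules for distinct $u,v\in\Delta$:
\begin{itemize}
\item[(i)] if $\sigma(u)=\sigma(v)$, the involution of $\langle uv\rangle$ is $c_u$;
\item[(ii)] if $\sigma(u)\neq\sigma(v)$, then $[\tilde u,\tilde v]=1$.
\end{itemize}
Indeed, in (ii) the elements $u,v$ commute, and (a) puts $[\tilde u,\tilde v]$ in $\langle\sigma(u)\rangle\cap\langle\sigma(v)\rangle$.

Fix $u\in\Delta$. Put $z=\sigma(u)$, $c=c_u$ and $\Delta_z=\{v\in\Delta\mid\sigma(v)=z\}$. We claim that the self-map $\rho(v)=vuv$ of $\Delta_z$ is at most two-to-one. If $\rho(v)=\rho(v')$ with $v\neq v'$, then $vv'$ centralizes $u$. It also centralizes $\tilde c$, which both $v$ and $v'$ invert. So $vv'\in\langle c\rangle\times\bar C_u$. Since $c$ is not a square in this group, (i) forces $vv'=c$. This proves the claim.

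Choose $v\in\Delta_z$ such that the order $2^j$ of $uv$ is maximal. Since $u\rho(x)=(ux)^2$, the map $\rho^j$ is constant, so $|\Delta_z|\leq2^j$. The dihedral group $\langle u,v\rangle$ already contains $2^j$ conjugates of $u$ or $v$, so it contains $\Delta_z$. We have $\tilde u^2=\tilde v^2=z$, so $\tilde u$ inverts $\tilde u\tilde v$. Also $(\tilde u\tilde v)^{2^j}=\sigma(c)=z$. Thus $T_z=\langle\tilde u,\tilde v\rangle$ is generalized quaternion.

The groups $T_z$ commute with each other by (ii), and together with $Z$ they generate $S$. Suppose $z_1\cdots z_r=1$ for distinct $z_i\in\sigma(\Delta)$ with $r\geq1$, and pick $u_i\in\Delta_{z_i}$. Then $\tilde u_1\cdots\tilde u_r$ has square $1$ but does not centralize $T_{z_1}$, contrary to Lemma~\ref{involutions}. So the elements of $\sigma(\Delta)$ are independent, and $S$ is the direct product of the $T_z$ and a subgroup of $Z$.
\end{proof}

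\section{Cohomology of special 2-groups}

In this section $\Ff$ is as in Proposition~\ref{structure}(2). Elementary abelian subgroups give no further information, so we work with powers of classes of degree one. No lower bound on the degrees is needed here.

Extend scalars to $\overline\F_2$, and extend $\Sq^1$ linearly. Put $W=S/Z$ and $\Pp=H^*(W)$. Then $\Pp$ is a polynomial ring on $\Pp^1=H^1(S)$. A generator of $A$ acts diagonalizably on this space, without the eigenvalue $1$. In particular $1\notin D(\Ff)$. The set $D(\Ff)$ consists of the positive degrees in which $A$ acts trivially on $H^*(S)$.

\begin{lemma}\label{period}
Let $h\geq2$ be a power of $2$. If $y^h=0$ in $H^*(S)$ for every eigenvector $y\in H^1(S)$, then $H^h(\Ff)$ contains a non-zero-divisor of $H^*(S)$.
\end{lemma}

\begin{proof}
The hypothesis gives $x^h=0$ for all $x\in H^1(S)$. In the spectral sequence of $Z\to S\to W$, a nonzero class $z\in H^1(Z;\F_2)$ transgresses to a quadratic form $\sum_{i\leq j}a_{ij}x_ix_j$ over $\F_2$. Transgression commutes with Steenrod squares, so $z^h$ transgresses to $\sum_{i<j}a_{ij}(x_ix_j^h+x_i^hx_j)$. This is zero on the page $E_{h+1}$, because $x_i^h=0$ in $E_\infty^{h,0}=E_{h+1}^{h,0}$. So $z^h$ is the restriction of a class in $H^h(S)$. Now apply Lemmas~\ref{project} and~\ref{central}(b).
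\end{proof}

\begin{proposition}\label{density}
The set $D(\Ff)$ has upper density at most $1/2$.
\end{proposition}

\begin{proof}
We may assume that $D(\Ff)$ has a least element $n$. Let $h$ be the power of $2$ with $h/2<n\leq h$, and let $y\in H^1(S)$ be an eigenvector with eigenvalue $\lambda$. If $\lambda^n\neq1$, then $y^n=0$.

Suppose $\lambda^n=1$. Then $n<h$, since $\lambda\neq1$ has odd order. The operation $\Sq^1$ maps $\Pp^1$ isomorphically onto the space of squares in $\Pp^2$, so $y^2=\Sq^1v$ with $v$ of eigenvalue $\lambda^2$. The classes $vy^{n-1}$ and $\Sq^1(y^{n-1})$ of $H^n(S)$ have eigenvalues $\lambda$ and $\lambda^{-1}$, so they vanish. Hence
\[
y^{n+1}=\Sq^1(vy^{n-1})+v\Sq^1(y^{n-1})=0.
\]

In both cases $y^h=0$. By Lemmas~\ref{period} and~\ref{reduce}(c), $D(\Ff)$ misses the residue classes $1,\dots,n-1$ modulo $h$. There are at least $h/2$ of these.
\end{proof}

\begin{proposition}\label{three}
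The set $D(\Ff)$ does not contain three consecutive integers.
\end{proposition}

\begin{proof}
Suppose $n-2,n-1,n\in D(\Ff)$ with $n$ minimal, and let $h\geq2$ be the power of $2$ with $h<n\leq2h$. If $H^h(\Ff)$ contained a non-zero-divisor of $H^*(S)$, Lemma~\ref{reduce}(c) would give either an earlier triple or $1\in D(\Ff)$. By Lemma~\ref{period}, some eigenvector $y\in\Pp^1$ therefore has $y^h\neq0$ in $H^*(S)$. At least one of $y^{n-h}$ and $y^{n-h-1}$ has eigenvalue different from $1$; call it $m\in\Pp$. Its image in $H^*(S)$ is nonzero. We shall derive a contradiction by showing that this image is zero.

\emph{Step 1: truncated cochains.}
Let $G=S\rtimes A$, and let $K$ be the complex of $Z$-fixed points in an injective resolution of the trivial $G$-module. It is a complex of $G/Z$-modules with cohomology $H^*(Z)$, and its hypercohomology over $W$ is $H^*(S)$. For the canonical truncations $K_t=\tau_{\leq t}K$, put
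\[
M_t^j=\mathbb H^j(W;K_t),\qquad L_t^j=\mathbb H^{j-1}(W;K_t/K_0).
\]
These form graded $\Pp$-modules with compatible $A$-action. There are exact sequences
\begin{equation}\label{les}
M_t^{j-1}\longrightarrow L_t^j\overset{\pi}{\longrightarrow}\Pp^j\longrightarrow M_t^j,
\end{equation}
natural in $t$, and $M_t^j\to H^j(S)$ is injective for $j\leq t+1$. Write $L=L_{2h-1}$. The map $\pi\colon L\to\Pp$ has two properties:
\begin{itemize}
\item[(i)] $A$ acts trivially on its kernel in degrees $n$ and $n+1$;
\item[(ii)] it is surjective in degree $n-1$.
\end{itemize}
The first holds because $n-1,n\in D(\Ff)$ and $n\leq2h$. For the second, the image of $\Pp^{n-1}$ in $H^{n-1}(S)$ is fixed by $A$. It also lies in $H^1(S)\cdot H^{n-2}(S)$, which has no nonzero fixed points, since $n-2\in D(\Ff)$. So that image is zero.

\emph{Step 2: two transgressions.}
Choose independent $z_1,z_2\in H^1(Z;\F_2)$. As $z_i^h$ is transgressive, it lifts to a class $e_i\in L^{h+1}$, which we average to be fixed by $A$. Put $f_i=\pi(e_i)$.

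Multiplication $Z\times G\to G$ is a homomorphism over $G/Z$. It induces a morphism $K\to H^*(Z)\otimes K$ in the derived category of $G/Z$-modules. Compose it with a linear form on $H^h(Z)$ taking $z_j^h$ to $\delta_{ij}$. We get a morphism $K\to K[-h]$ that induces this form on $H^h$. Truncating gives $K_{2h-1}/K_0\to K_{h-1}[-h]$, and hence $\Pp$-linear maps
\[
\partial_i\colon L\longrightarrow M_{h-1},\qquad\partial_i(e_j)=\delta_{ij}\in M_{h-1}^0.
\]
They vanish on the image of $L_{h-1}$, because $K_{h-1}/K_0$ has cohomology only in degrees below $h$, where $K_{h-1}[-h]$ has none.

\emph{Step 3: a Koszul relation.}
By (ii) we can lift $\Pp^{n-1}$ equivariantly to $L^{n-1}$. Let $J$ be the $\Pp$-submodule generated by this lift. It maps onto $\Pp^{\geq n-1}$. The relations among the monomials generating this ideal are generated by linear ones, so $J\cap\ker\pi$ is generated in degree $n$. By (i), its generators are fixed by $A$. Its part of degree $n+1$ is spanned by their products with $\Pp^1$, so it has no nonzero fixed points. By (i) again, that part is zero. Thus $\pi$ is injective on $J$ in all degrees greater than $n$.

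The element $me_i$ has degree $n$ or $n+1$ and a nontrivial eigenvalue. Some element of $J$ with the same eigenvalue has the same image under $\pi$, and (i) shows that the two are equal. So $me_i\in J$. Then $f_2me_1-f_1me_2$ lies in $J\cap\ker\pi$ and has degree greater than $n$, whence
\[
f_2me_1=f_1me_2.
\]

Applying $\partial_1$ shows that $mf_2$ maps to zero in $M_{h-1}$. By \eqref{les}, $mf_2=\pi(e')$ for some $e'\in L_{h-1}$, which we may take to have the same eigenvalue as $m$. By (i), the image of $e'$ in $L$ is $me_2$. Applying $\partial_2$ now shows that $m$ maps to zero in $M_{h-1}$, and therefore in $H^*(S)$. This is the desired contradiction.
\end{proof}

\section{Characterizations at all primes}

We can now prove the strengthening of Atiyah's criterion, and of conditions (1) and (2) of \cite[Theorem 6.1]{CSV}, announced in the introduction.

\begin{theorem}\label{main}
For a $p$-local finite group $(S,\Ff,\Ll)$, each of the following conditions is equivalent to nilpotency.
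\begin{itemize}
\item[(1)] $Bi^*\colon H^j(|\Ll|;\F_p)\to H^j(BS;\F_p)$ is an isomorphism for three consecutive integers $j\geq4|S|/p^2$.
\item[(2)] The same map is an isomorphism for a set of degrees of upper density greater than $1/2$.
\item[(3)] $Bi^*\colon H^j(|\Ll|;\Z_p)\to H^j(BS;\Z_p)$ is an isomorphism for four consecutive integers $j\geq4|S|/p^2$.
\end{itemize}
For odd $p$, so is the following.
\begin{itemize}
\item[(4)] For one integer $k\geq|S|/p^2$ prime to $p-1$, the map $Bi^*$ is an isomorphism on one of $H^{2k-1}(-;\F_p)$, $H^{2k}(-;\F_p)$ or $H^{2k}(-;\Z_p)$.
\end{itemize}
\end{theorem}

\begin{proof}
Nilpotency implies all the conditions, and (3) implies (1) by Lemma~\ref{coeff}. Suppose from now on that $\Ff$ is not nilpotent.

Let $p$ be odd. Theorem~\ref{odd} excludes (4). It also provides an $e>1$ such that every $j\geq4|S|/p^2$ in $D(\Ff)$ is congruent to $0$ or $-1$ modulo $2e$. This excludes (1) and (2).

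Let $p=2$, and assume (1) or (2). The replacements of $\Ff$ in Lemma~\ref{reduce}(a) and (b) preserve these conditions, so we may assume (M1) and (M2). The set $D(\Ff)$ contains some $n\geq|S|$. Lemma~\ref{coeff} and Proposition~\ref{scalar}, with $k=\lceil n/2\rceil$, then give (M3).

Case (2) of Proposition~\ref{structure} is excluded by Propositions~\ref{density} and~\ref{three}. In case (1), project $S$ onto a quaternion factor and embed that factor in $SU(2)$. The second Chern class gives an element of $H^4(S)$ with nonzero restriction to $\Omega_1(S)$. By Lemmas~\ref{project} and~\ref{central}(b), $H^4(\Ff)$ contains a non-zero-divisor of $H^*(S)$. The criteria of Tate and Stammbach \cite[Theorem 3.2]{CSV} give $1,2\notin D(\Ff)$. By Lemma~\ref{reduce}(c), every element of $D(\Ff)$ is then congruent to $0$ or $3$ modulo $4$. This contradicts both (1) and (2).
\end{proof}

\begin{example}
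Let $\Ff$ be the fusion system of the dihedral group of order $2p$ if $p$ is odd, and of $Q_8\rtimes C_3$ if $p=2$. It is not nilpotent, and $D(\Ff)$ consists of the positive integers congruent to $0$ or $3$ modulo $4$. So the numbers three, $1/2$ and four in Theorem~\ref{main} are optimal at every prime, however large the degrees. By Theorem~\ref{odd}, the coprimality condition in (4) is also necessary.
\end{example}

\begin{remark}\label{open}
Two questions are left open. First, for $p=2$ one degree $n\geq|S|$ in $D(\Ff)$ forces $S$ to control the fusion of elementary abelian subgroups, but we have not classified the fusion systems for which such a degree exists. In particular, we do not know whether $D(\Ff)$ is always empty in case (2) of Proposition~\ref{structure}. Second, although Example~\ref{holomorph} shows that Theorem~\ref{odd} needs its lower bound on the degree, we do not know whether condition (1) of Theorem~\ref{main} needs any bound beyond $j\geq1$.
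\end{remark}

\end{document}
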